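# Domains of attraction for additive functionals on random search trees

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of Quicksort and many parameters of random $m$-ary search trees are additive functionals induced by a toll sequence. Several families of tolls are known to produce limit laws under the random permutation model. We solve the converse problem for monotone tolls. For every $m$ and any normalization, the only possible limits are the normal law and a one-parameter family containing the Quicksort law, and we determine the exact domain of attraction of each. In particular, a non-normal limit forces the toll to be regularly varying.

For completely arbitrary tolls we characterize asymptotic normality. It is equivalent to the classical Lévy–Feller condition for one explicit random variable, together with finitely many linear equations that are absent when $m\le26$. We also prove a general nonexistence theorem for $m\ge27$. The main idea is to recover the toll from the tail of the limit law.

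# Part I. Preliminaries

## 1. Introduction

### 1.1 Background

Fix $m\ge2$ and a real *toll sequence* $(t_n)_{n\ge0}$. Under the random permutation model, the induced additive functional of an $m$-ary search tree on $n$ keys satisfies $X_n=t_n$ for $n\le m-2$, and
$$X_n\overset{\mathcal L}=t_n+\sum_{i=1}^mX^{(i)}_{J_i},\qquad n\ge m-1.$$
Here $(J_1,\dots,J_m)$ is uniform over the nonnegative integer vectors with sum $n-m+1$, and the $X^{(i)}$ are independent copies, independent of the $J_i$. We say that $X_n$ has the *limit law* $Z$ if $Z$ is nondegenerate and
$$(X_n-b_n)/c_n\overset{\mathcal L}\longrightarrow Z\tag{1.1}$$
for some real $b_n$ and positive $c_n$.

For Quicksort, where $m=2$ and the toll is linear, convergence is due to Régnier and Rösler [20]. Hwang and Neininger [13] located a change from normal to non-normal limits at tolls of order $\sqrt n$; see also Devroye [5]. Kapur [16] and Fill and Kapur [7] treated general $m$. They obtained normal limits for two classes of small tolls when $m\le26$, and limits $Y_\beta$ for tolls $t_n\sim n^\beta$ with $\beta$ large enough.

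For $m=2$, Holmgren and Janson [11] proved normality whenever $\sum t_n^2/n^2<\infty$. For $m\ge27$ the space requirement has periodic fluctuations [2, 3, 8]. Kapur [16, §6.1] expected this behavior to be typical, but pointed out that cancellations stand in the way of a general theorem. Recent work extends such limit theorems to branching processes and split trees [10, 14, 18].

These results start from a class of tolls and derive its asymptotics. We ask which limits can occur at all, and what convergence forces the toll to be.

### 1.2 Main results

We assume throughout that $\operatorname{Var}X_n>0$ for some $n$. The indicial polynomial is
$$\psi(\lambda)=\lambda(\lambda+1)\cdots(\lambda+m-2)-m!.$$
Its roots are simple. One root is $2$, the others have smaller real part, and two roots with equal real part are conjugate. A root other than $2$ with real part at least $3/2$ exists exactly when $m\ge27$ [3, 7, 16].

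Call a root *large* if $3/2<\Re\lambda<2$. Large roots are nonreal. For $\lambda$ large or equal to $2$, put
$$h_n(\lambda)=\binom{n+\lambda-1}{n}\sim\frac{n^{\lambda-1}}{\Gamma(\lambda)},\qquad K_n(\lambda)=\sum_{k<n}\frac{t_k}{(k+1)h_{k+1}(\lambda)},$$
and write $K(\lambda)=\lim_nK_n(\lambda)$ when the limit exists. Finally, let
$$V_n=\sum_{k<n}\frac{t_k^2}{(k+1)(k+2)}.$$

**Theorem 1.1 (Classification).** *Suppose that $(t_n)$ is bounded, or is asymptotically equivalent to a nondecreasing sequence tending to infinity. Then $X_n$ has a limit law if and only if one of the following holds.*

*(a) We have $t_n^2=o(nV_n)$, and $K(\lambda)=0$ for every large root.*

*(b) The toll is regularly varying of some index $\beta>1/2$, and for every large root*
$$h_n(\lambda)K_n(\lambda)/t_n\longrightarrow1/(1+\beta-\lambda).\tag{1.2}$$

*In case (a) the limit is normal. In case (b), $(X_n-\mathbf EX_n)/t_n$ converges in law, with all moments, to the variable $Y_\beta$ of Section 2.3.*

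Up to sign, the hypothesis covers every eventually monotone toll. By regular variation, (1.2) is automatic when $\Re\lambda<1+\beta$, and is equivalent to $K(\lambda)=0$ when $\Re\lambda>1+\beta$.

The other two theorems need no monotonicity. Let $\xi$ have law $\mathbf P(\xi=k)=1/((k+1)(k+2))$ for $k\ge0$, and set $U(y)=\mathbf E[t_\xi^2;\,|t_\xi|\le y]$.

**Theorem 1.2 (Normal limits).** *For an arbitrary real toll, the following are equivalent.*

*(i) $X_n$ has a normal limit law.*

*(ii) $X_n$ has a limit law $Z$ with $\ln\mathbf P(|Z|>z)/(z\ln z)\to-\infty$ as $z\to\infty$.*

*(iii) $U$ is slowly varying, and $K(\lambda)=0$ for every large root.*

Thus for $m\le26$ the criterion is exactly the classical one for sums of independent copies of $t_\xi$.

**Theorem 1.3 (Periodicity).** *If $t_n=O(n^\beta)$ and $K(\lambda)\ne0$ for some large root with $\Re\lambda>1+\beta$, then $X_n$ has no limit law.*

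**Examples.** A positive nondecreasing toll yields the $m$-ary Quicksort law $Y_1$ exactly when $t_n/n$ is slowly varying. Rounding $n$ down to a power of two destroys convergence under every normalization. In contrast, the toll equal to $n$ at powers of two and to zero elsewhere has a normal limit when $m\le26$.

### 1.3 Roadmap

Section 2 sets up a martingale decomposition. Section 3 proves transfer theorems in both directions, uniformly in the toll. Section 4 shows that normalization cannot hide a periodic term. Section 5 proves Theorems 1.3, 1.2 and 1.1, in that order. The Appendix excludes roots of $\psi$ on the line $\Re\lambda=3/2$.

## 2. Additive tree functionals

### 2.1 Notation and definitions

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for bounds in both directions. Through Theorem 3.2, constants depend only on $m$. Afterwards they may depend on other fixed data, but never on $n$. Nonintegral subscripts are rounded down.

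A subtree is *full* if its size is at least $m-1$, and *terminal* otherwise. Then $X_n$ is the sum of the tolls of all subtrees, including empty ones. A tree has probability
$$\prod_{\text{full subtrees}}\binom{\text{size}}{m-1}^{-1}.\tag{2.1}$$
At a full subtree of size $k$,
$$\mathbf P(J_1=j)=\binom{k-1-j}{m-2}\Big/\binom k{m-1}\lesssim1/k.$$

Put $\mu_n=\mathbf EX_n$, $\sigma_n^2=\operatorname{Var}X_n$ and $\kappa_\lambda=m!/\psi'(\lambda)$. In coefficient form, the Exact Transfer Theorem [16, §§3.1–3.2] says that
$$\mu_n=t_n+\sum_{\psi(\lambda)=0}\kappa_\lambda\sum_{l<n}\frac{t_l}{l+1}\prod_{i=l+2}^n\Bigl(1+\frac{\lambda-1}i\Bigr).\tag{2.2}$$
For $\lambda$ large or equal to $2$, the inner sum is $h_n(\lambda)K_n(\lambda)$. For every root, the coefficient of $t_l$ in the inner sum is $O(n^{\Re\lambda-1}(l+1)^{-\Re\lambda})$, and is asymptotic to $n^{\lambda-1}l^{-\lambda}$ as $l\to\infty$.

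By the Appendix, we can fix $\eta\in(0,1)$ with $|\Re\lambda-3/2|\ge\eta$ for all roots. Applying (2.2) to an indicator toll shows that the expected number $\nu_{n,l}$ of subtrees of size $l<n$ satisfies
$$\nu_{n,l}\lesssim n/(l+1)^2,\qquad\nu_{n,l}\gtrsim n/l^2\quad\text{if }1\le l\le n/C_0,\tag{2.3}$$
for a suitable $C_0\ge2$.

### 2.2 A common framework for all tolls

To a full subtree of size $k$ attach the centered variable
$$B=t_k+\sum_i\mu_{J_i}-\mu_k.$$
Let $r_k=\mathbf EB^2$, with $r_k=0$ for terminal sizes. The sum of these variables over the tree is $X_n-\mu_n$. If splits are revealed in order of decreasing size, they are martingale differences; compare [15(a)]. Hence
$$\sigma_n^2=r_n+\sum_{k<n}\nu_{n,k}r_k.\tag{2.4}$$

In a tree of size $k$, the subtrees of size greater than $k/2$ form a path. The probability that its sizes begin $k=k_0>k_1>\dots>k_r$ is
$$\prod_{i=1}^rm\binom{k_{i-1}-k_i-1}{m-2}\Big/\binom{k_{i-1}}{m-1}.\tag{2.5}$$
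The binomial in each numerator counts choices of $m-2$ integers between $k_i$ and $k_{i-1}$. The products of these binomials therefore sum to at most $\binom k{(m-1)r}$. So the number $\ell$ of subtrees on the path satisfies
$$\mathbf P(\ell>r)\le\frac{(2m)^{(m-1)r}}{((m-1)r)!},\qquad\ln\mathbf Ee^{u\ell}\lesssim e^{u/(m-1)}\quad(u\ge0).\tag{2.6}$$

In a tree of size at most $n$, the subtrees with sizes in $[2^d,2^{d+1})$ form at most $n/2^d$ paths, which we call *chains*. Given the splits of all larger subtrees, these chains are independent and obey (2.6). Conditioning on one dyadic class at a time shows that the number $N_\delta$ of subtrees larger than $\delta n$ satisfies
$$\ln\mathbf Ee^{uN_\delta}\lesssim\delta^{-1}e^{u/(m-1)}.\tag{2.7}$$

### 2.3 The limiting variables

Let $(S_1,\dots,S_m)$ be uniform on the simplex. Attach independent copies $S^v$ to the nodes of the infinite $m$-ary tree, and put $x_{\rm root}=1$ and $x_{vi}=x_vS_i^v$. If $f(x)=O(x^\gamma)$ for some $\gamma>1/2$, the series
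$$Y[f]=\sum_v\Bigl(\sum_if(x_{vi})-\mathbf E\Bigl[\sum_if(x_{vi})\Bigm|x_v\Bigr]\Bigr)$$
converges in $L^2$. It vanishes for $f(x)=x$. Define $Y_\beta=Y[f_\beta]$, where
$$f_\beta(x)=\Bigl(1+\frac{m!}{\psi(1+\beta)}\Bigr)x^\beta\quad(\beta\ne1),\qquad f_1(x)=\kappa_2\,x\ln x.$$
For $\beta\ne1$ this is the variable of [16, §6.2], centered. For $\beta=1$ it is the $m$-ary Quicksort limit.

For a large root put $W_\lambda=Y[x^{\lambda-1}]$. Since $m\mathbf ES_1^{\lambda-1}=1$, we have the identity, familiar from [1, 8],
$$1+W_\lambda\overset{\mathcal L}=\sum_iS_i^{\lambda-1}\bigl(1+W_\lambda^{(i)}\bigr).\tag{2.8}$$

**Lemma 2.1.** *If $f(x)=\sum_{\lambda\ \rm large}\zeta_\lambda x^{\lambda-1}$ and $\sum_if(S_i)$ is almost surely constant, then every $\zeta_\lambda$ vanishes.*

*Proof.* By continuity, $f(x)=f(1)-f(1-x)=O(x)$ as $x\downarrow0$. The exponents are distinct and have real parts below $1$, so all coefficients vanish. ∎

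In particular, $\Re(e^{i\varphi}W_\lambda)$ is nondegenerate for every $\varphi$.

# Part II. Theory

## 3. Transfer theorems for arbitrary tolls

Define
$$\bar t_n=\max_{k<n}|t_k|,\qquad G_n=\sum_{\lambda\ \rm large}n^{\Re\lambda-1}|K_n(\lambda)|,\qquad s_n^2=nV_n+G_n^2.$$

### 3.1 From the toll to the functional

Fix $n\ge1$. For $j\le n$ let $\tilde\mu_j=\mu_j-\kappa_2K_n(2)(j+1)$, and put
$$\omega(j,l)=\min\Bigl(\frac{j+1}{l+1},\frac{l+1}{j+1}\Bigr)^\eta,\qquad v_j=\sum_{l<n}\omega(j,l)\frac{t_l^2}{(l+1)^2}+\omega(j,n)\frac{G_n^2}n.$$
Because $\sum_j\omega(j,l)/(j+1)\lesssim1$,
$$\max_{j\le n}v_j+\sum_{j\le n}\frac{v_j}{j+1}\lesssim\frac{s_n^2}n.\tag{3.1}$$

**Theorem 3.1.** *The following hold for every toll.*

*(a) For $j\le n$, we have $|\tilde\mu_j-t_j|^2\lesssim(j+1)v_j$ and*
$$\Bigl|\tilde\mu_j-t_j-\sum_{\lambda\ \rm large}\kappa_\lambda K_n(\lambda)h_j(\lambda)\Bigr|^2\lesssim(j+1)V_n.$$

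*(b) For $1\le k\le n$, we have $r_k\lesssim kv_k$ and $s_k^2\lesssim(k/n)s_n^2$. At size $k$, $|B|\lesssim\bar t_k+\sqrt{kv_k}$. If $k\ge n/2$, then $s_n\lesssim s_k+\bar t_n$.*

*(c) We have $\sigma_n\lesssim s_n$ and, for all real $\theta$,*
$$\ln\mathbf Ee^{\theta(X_n-\mu_n)}\le C\theta^2s_n^2\,e^{C|\theta|(s_n+\bar t_n)}.$$

*Proof.* Apply (2.2) at size $j$. For large roots and the root $2$, write $K_j=K_n-(K_n-K_j)$. The difference displayed in (a) is then at most a constant times
$$\sqrt{j+1}\sum_{l<n}\omega(j,l)|t_l|(l+1)^{-3/2}.$$
Cauchy–Schwarz gives (a). The same estimate gives $G_k^2\lesssim kv_k$, and so $s_k^2\lesssim(k/n)s_n^2$.

Since $\sum_i(J_i+1)=k+1$, the variable $B$ is $\sum_i\tilde\mu_{J_i}$ minus its mean. Also $(j+1)v_j$ is nondecreasing. This gives the bound on $|B|$, and
$$r_k\lesssim k^{-1}\sum_{j<k}\bigl(t_j^2+(j+1)v_j\bigr)\lesssim kv_k.$$
The last claim of (b) is immediate from the definitions.

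For (c), let $D$ be the sum of the variables $B$ along one chain, and let $\ell$ be the chain's length. Let $r$ bound the variances in its dyadic class, and let $w\lesssim s_n+\bar t_n$ bound $|B|$. With $a=4\theta^2re^{2|\theta|w}$ we have $\mathbf Ee^{2\theta B}\le e^a$, and therefore $\mathbf Ee^{2\theta D-a\ell}\le1$.

If $a\le1$, Cauchy–Schwarz and (2.6) give $\ln\mathbf Ee^{\theta D}\lesssim a$. If $a>1$, use $|D|\le w\ell$ and (2.6). In both cases
$$\ln\mathbf Ee^{\theta D}\lesssim\theta^2re^{3|\theta|w}.$$
Class $d$ has at most $n/2^d$ chains, and for it we may take $r\lesssim2^dv_{2^d}$. Successive conditioning and (3.1) give the exponential bound. Letting $\theta\to0$ bounds the variance. ∎

### 3.2 From the functional to the toll

Let $I_l$ be the set of integers in $[1.1^l,1.1^{l+2})$, for $l$ at least a large constant $l_0$. Let $P_l(y)$ be the fraction of pairs $(j,j')\in I_l^2$ with $|t_j-t_{j'}|>y$. Set
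$$\Pi_n(y)=\sum_{l\ge l_0:\ C_01.1^{l+4}\le n}n\,1.1^{-l}P_l(y).$$

**Theorem 3.2.** *The following hold for every toll.*

*(a) For a suitable $C$ and all $n\ge C$, we have $s_{n/C}^2\lesssim\sigma_n^2+n\bar t_C^{\,2}$.*

*(b) For all real $b$ and $y>0$, we have $\mathbf P(|X_n-b|>y/2)\gtrsim\min(1,\Pi_n(y))$.*

*Proof.* Consider a node of size $k\in[1.1^{l+3},1.1^{l+4})$. Suppose that its first child has size $j$ and that child's first child has size $j+j'-k$, where $j,j'\in I_l$. Each such pair $(j,j')$ has probability $\asymp k^{-2}$.

Interchange the node and its first child, each keeping its other $m-1$ subtrees. This *exchange* is an involution that replaces the size $j$ by $j'$ and preserves all other sizes. By (2.1), it changes probabilities by a bounded factor.

(a) The exchange changes the sum of the two nodes' variables $B$ by $t_{j'}-t_j$. Hence the variance $w_l$ of the toll over $I_l$ satisfies
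$$w_l\lesssim r_k+|I_l|^{-1}\sum_{j\in I_l}r_j.$$
Consecutive blocks overlap in a fixed proportion, so their mean tolls differ by $O(\sqrt{w_l+w_{l+1}})$. Average over $k$, sum with weights $1.1^{-l}$, and apply Cauchy–Schwarz with geometric weights to the telescoping means. This gives
$$V_N\lesssim\bar t_C^{\,2}+\sum_{1\le k\le2N}r_k/k^2.$$

By Lemma 2.1 and convergence of covariance matrices, for large $k$ the variable $\sum_{\lambda\ \rm large}\kappa_\lambda K_k(\lambda)\sum_ih_{J_i}(\lambda)$ has variance $\gtrsim G_k^2$. Theorem 3.1(a) thus gives $G_k^2\lesssim r_k+kV_k$, which is trivial for bounded $k$.

For $N\le k\le2N$ we also have $G_N^2\lesssim G_k^2+NV_{2N}$. Averaging over these $k$ yields
$$s_N^2\lesssim N\bar t_C^{\,2}+N\sum_{1\le k\le4N}r_k/k^2.$$
Now apply (2.3) and (2.4).

(b) Call a node *active* if it admits an exchange with $|t_j-t_{j'}|>y$, for some $l$ occurring in $\Pi=\Pi_n(y)$. The number $N$ of active nodes has mean $\asymp\Pi$. In a tree of any size $k\le n$, the expected number is $O(k\Pi/n)$.

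Whether a node $v$ is active is determined by the splits at $v$, its ancestors, and its first child. Given these splits, the remaining subtrees are independent random trees of total size at most $n$. Counting pairs $(v,w)$ in which $w$ is not a proper ancestor of $v$ gives $\mathbf EN^2\lesssim\Pi+\Pi^2$.

Of two trees related by an active exchange, at least one belongs to $A=\{|X_n-b|>y/2\}$. Hence
$$\mathbf EN\lesssim\mathbf E[N;A]\le(\mathbf EN^2)^{1/2}\,\mathbf P(A)^{1/2},$$
which proves (b). ∎

For our fixed toll some $r_k$ is positive. So, for large $n$,
$$n\lesssim\sigma_n^2,\qquad s_{n/C}\lesssim\sigma_n\lesssim s_n.\tag{3.2}$$
These bounds are uniform over all tolls that agree with ours on a sufficiently long initial segment.

### 3.3 Two criteria for convergence

In this section the toll may depend on $n$, and $n$ may run through a subsequence.

**Proposition 3.3.** *If $s_n=O(\sigma_n)$ and $\bar t_n+G_n=o(\sigma_n)$, then $(X_n-\mu_n)/\sigma_n$ converges to the standard normal law.*

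*Proof.* Fix $\delta>0$. Splitting the sum defining $v_k$ at $l=\delta'n$, and letting $\delta'\downarrow0$, shows that $v_k=o(\sigma_n^2/n)$ uniformly for $\delta n\le k\le n$. With (3.1), this gives $\max_kkv_k=o(\sigma_n^2)$. All martingale increments are therefore uniformly $o(\sigma_n)$.

The sum of their conditional variances is the additive functional with toll $(r_k)$. Its mean is $\sigma_n^2$. By Theorem 3.1(b,c), its variance is at most a constant times
$$n\sum_{k\le n}v_k^2+\sum_{\lambda\ \rm large}\Bigl(n\sum_{1\le k\le n}(k/n)^{2-\Re\lambda}\frac{v_k}k\Bigr)^2=o(\sigma_n^4).$$
A martingale array with uniformly vanishing increments, whose total conditional variance tends to $1$ in probability, is asymptotically standard normal [9, Corollary 3.1]. ∎

**Proposition 3.4.** *Suppose that $s_n+\bar t_n=O(e_n)$ and*
$$\lim_{\delta\downarrow0}\limsup_n\,nV_{\delta n}/e_n^2=0.$$
*Suppose also that $\tilde\mu_j/e_n\to f(x)$ whenever $j/n\to x\in(0,1)$, with $f$ as in Section 2.3. Then $(X_n-\mu_n)/e_n\to Y[f]$ in law, with convergence of moment generating functions.*

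*Proof.* Couple the trees so that the size at each fixed node $v$, divided by $n$, tends to $x_v$. By bounded convergence, each $B/e_n$ tends to the corresponding term of $Y[f]$.

By (2.3) and Theorem 3.1(b), the nodes of size at most $\delta n$ contribute variance
$$O\bigl(nV_{\sqrt\delta n}+\delta^{\eta/2}s_n^2\bigr).$$
Larger nodes at depth at least $d$ contribute variance $O(e_n^2\,\mathbf E[N_\delta;N_\delta>d])$. Let $n\to\infty$, then $d\to\infty$ using (2.7), and then $\delta\downarrow0$. Theorem 3.1(c) supplies uniform integrability. ∎

## 4. Rigidity of the periodic terms

Fix a large root $\lambda$, and write $\rho=\lambda-1$, $\gamma=\Re\rho$ and $W=W_\lambda$.

**Theorem 4.1.** *(a) We have $\mathbf EW^k\ne0$ for some $k\ge1$, provided that $W$ has all moments.*

*(b) There is no $Z$ with everywhere finite moment generating function such that every $\Re(e^{i\varphi}W)$ is distributed as a positive multiple of $Z$.*

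The moment conditions will follow from Proposition 3.4 in every application.

*Proof.* (a) Otherwise $\mathbf E(1+W)^k=1$ for all $k$. Multiply (2.8) by $R^\rho$, where $R$ is an independent Gamma$(m)$ variable. The $RS_i$ are independent standard exponentials, as in the continuous-time embedding of [1]. Comparing moments shows that
$$F(z)=\sum_{k\ge0}\Gamma(1+k\rho)\frac{z^k}{k!}$$
satisfies
$$F(z)^m=\sum_{k\ge0}\frac{\Gamma(m+k\rho)}{\Gamma(m)}\frac{z^k}{k!}=P\Bigl(z\frac d{dz}\Bigr)F(z)$$
for a polynomial $P$.

Since $|\Gamma(1+k\rho)|\le\Gamma(1+k\gamma)$ and $\gamma<1$, the function $F$ is nonconstant and entire of finite order. But Cauchy's estimates show that its maximum modulus satisfies $M(r)^m\le C_aM(ar)$ for every $a>1$. Its order is thus at least $\ln m/\ln a$ for every $a>1$, a contradiction.

(b) Suppose that such a $Z$ exists, and take its variance to be $1$. Then $\Re(x^\rho W)\overset{\mathcal L}=c(x)Z$, where $c(x)/x^\gamma$ is a smooth positive periodic function of $\ln x$. We show that this function is constant.

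Let $\Phi(u)=\ln\mathbf Ee^{uZ}$, fix $\theta>0$, and put
$$g(x)=\exp\{\theta\Re x^\rho+\Phi(\theta c(x))\}.$$
Then $g(0+)=1$, and (2.8) becomes the convolution equation
$$x^{m-1}g(x)=(m-1)!\,g^{*m}(x).\tag{4.1}$$

The function $\bar g(x)=2e^{Ax}(1+x)^{-2}$ satisfies $\bar g^{*m}\le C\bar g$, with $C$ independent of $A$. Choose $x_0$ with $x_0^{m-1}>C(m-1)!$, and then choose $A$ so that $g<\bar g$ on $[0,x_0]$. By (4.1), there can be no first point at which $g=\bar g$. Hence $\Phi(u)=O(u^{1/\gamma})$ as $u\to\infty$.

Convexity gives $\Phi'(u)=O(u^{1/\gamma-1})$, so $\ln g$ is Lipschitz on $[1,\infty)$. Restricting the integral in (4.1) to a unit box near $(x,y,1,\dots,1)$ yields, for $x,y\ge1$,
$$\ln g(x+y)\ge\ln g(x)+\ln g(y)-C\ln(x+y).\tag{4.2}$$
(If $x$ or $y$ is bounded, the Lipschitz property alone gives this.)

A sequence that is superadditive up to an increasing error $E(n)$, with $\sum E(n)/n^2<\infty$, has a limit in $(-\infty,\infty]$ after division by $n$ [4]. Thus $x^{-1}\ln g(x)$ has a limit $L(\theta)$, which is finite because $g<\bar g$. Repeated doubling in (4.2) shows that
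$$xL(\theta)\ge\ln g(x)-C\ln(2x)\ge\theta\Re x^\rho-C\ln(2x).$$
The right side is positive for suitable large $x$, so $L(\theta)>0$.

We have proved $\Phi(\theta c(x))\sim L(\theta)x$ for every $\theta>0$. Therefore $\Phi$ is regularly varying, necessarily of index $1/\gamma$. Since $\Phi(c(ax))/\Phi(c(x))\to a$, we obtain $c(ax)/c(x)\to a^\gamma$. The periodic factor is thus constant.

The law of $\Re(e^{i\varphi}W)$ now does not depend on $\varphi$. The coefficient of $e^{ik\varphi}$ in its $k$th moment is $2^{-k}\mathbf EW^k$, which must vanish for every $k\ge1$. This contradicts (a). ∎

# Part III. Applications

## 5. Limiting distributions

We repeatedly use the convergence of types theorem: nondegenerate limits of one sequence under two affine normalizations differ by an affine map, and the ratio of the scales has a positive finite limit.

### 5.1 Periodicity for $m\ge27$

*Proof of Theorem 1.3.* Choose $\lambda$ as in the statement with maximal real part, and put $e_n=n^{\Re\lambda-1}$. Then $\bar t_n+\sqrt{nV_n}=o(e_n)$, and roots other than $\lambda,\bar\lambda$ contribute $o(e_n)$ to $G_n$.

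Every $e^{i\varphi}$ is a limit point of $n^{i\Im\lambda}$. By Theorem 3.1(a) and Proposition 3.4, each variable
$$2\Re\bigl(e^{i\varphi}\kappa_\lambda K(\lambda)W_\lambda/\Gamma(\lambda)\bigr)$$
is a subsequential limit of $(X_n-\mu_n)/e_n$. If (1.1) held, these centered nondegenerate variables would all be of one type. This contradicts Theorem 4.1(b). ∎

### 5.2 Small toll functions

We use the following classical facts [6, §§VIII.9, XVII.5]. The function $U$ is slowly varying if and only if $y^2\mathbf P(|t_\xi|>y)=o(U(y))$. In that case
$$\mathbf E[|t_\xi|^q;\,|t_\xi|>y]=o(y^{q-2}U(y)),\qquad0\le q<2.\tag{5.1}$$
Hölder's inequality then shows that the series $K(\lambda)$ converges absolutely at every large root.

*Proof of Theorem 1.2.* Clearly (i) implies (ii). Lemmas 5.1 and 5.2 below show that (ii) implies (iii).

Assume (iii), and choose $a_n\to\infty$ with $nU(a_n)\sim a_n^2$. Choose $q\in(1,2)$ whose conjugate exponent $q'$ satisfies $(2-\Re\lambda)q'<1$ for every large root. Let $\epsilon_n\to0$ sufficiently slowly, and let $A_n=\{|t_\xi|>\epsilon_na_n\}$. By (5.1),
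$$n\mathbf P(A_n)\to0,\qquad n\mathbf E[|t_\xi|^q;A_n]=o(a_n^q),\qquad nU(\epsilon_na_n)\sim a_n^2.$$

Replace by zero every toll exceeding $\epsilon_na_n$ in absolute value. By (2.3), with probability tending to one this changes $X_n$ only through the deterministic toll at the root. For the truncated toll, $\bar t_n=o(a_n)$, and $nV_{\delta n}\sim a_n^2$ for every fixed $\delta>0$.

Let $\gamma=\Re\lambda-1$. Since the original $K(\lambda)$ vanishes, the root $\lambda$ contributes to the truncated $G_n$ at most a constant times
$$\epsilon_na_n+n^\gamma\,\mathbf E[|t_\xi|(\xi+1)^{1-\gamma};A_n].$$
Because $\mathbf P(\xi\ge k)=1/(k+1)$ and $\mathbf P(A_n)=O(1/n)$,
$$\mathbf E[(\xi+1)^{(1-\gamma)q'};A_n]\lesssim n^{(1-\gamma)q'-1}.$$
Hölder's inequality now gives $G_n=o(a_n)$. By (3.2), $\sigma_n\asymp s_n\asymp a_n$, and Proposition 3.3 proves (i). ∎

The next lemma is a tree analogue of the fact that an infinitely divisible law with tails as in (ii) has no jumps [22, Theorem 26.1].

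**Lemma 5.1.** *If (1.1) holds with $Z$ as in (ii), then*
$$n\mathbf P(|t_\xi|>\epsilon c_n,\ \xi<n)\to0\qquad\text{for every }\epsilon>0.\tag{5.2}$$

*Proof.* **Step 1: all but $o(n)$ of the tolls $t_k$, $k<n$, lie within $o(c_n)$ of their median.**

Otherwise there are $\epsilon>0$ and, for infinitely many $n$, sets $A,A'\subset[0,n)$ of at least $\epsilon n$ integers each, with $\min_At-\max_{A'}t\ge\epsilon c_n$. After changing the sign of the toll and interchanging the sets if necessary, at least half the pairs $(j,j')\in A'\times A$ have $j<j'$. So, for some $\epsilon'>0$, there are at least $\epsilon'n$ values $h\ge\epsilon'n$ for which
$$E_h=\{j\in A':\ j+h\in A,\ j+h\le(1-\epsilon')n\}$$
has at least $\epsilon'n$ elements.

Fix $r\ge2$. Cut $E_h$ into $2r$ nearly equal consecutive groups, and choose $j_1>\dots>j_r$ from alternate groups. Consider the trees whose leftmost path begins with sizes
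$$n,\ j_1+h,\ j_2+h,\ \dots,\ j_r+h,\ j_r.$$
Each step has probability at least $r^{-C}/n$, and there are at least $r^{-Cr}n^{r+1}$ choices of $(h,j_1,\dots,j_r)$. Thus these trees have total probability at least $r^{-C'r}$, with $C'$ independent of $r$.

Move the node of size $j_r+h$, with its other $m-1$ subtrees, to the position just below the root. The sizes become
$$n,\ j_1+h,\ j_1,\ j_2,\ \dots,\ j_r.$$
This map is injective, does not decrease the probability (2.1), and lowers the functional by at least $(r-1)\epsilon c_n$. Hence
$$\mathbf P(|Z|\ge(r-1)\epsilon/2)\ge\tfrac12r^{-C'r}$$
for every $r$, contrary to (ii).

**Step 2: the scale grows polynomially.**

We claim that for some $\delta>0$ and all large $n$,
$$c_n\ge2\min\{c_k:\delta n\le k<n\}.$$
The Kolmogorov–Rogozin inequality [19] says the following. If each of $r$ independent variables gives mass at most $1-\epsilon$ to every interval of length $y$, then their sum gives mass $O((\epsilon r)^{-1/2})$ to every such interval. Since $Z$ is nondegenerate, $X_k$ has this property with $y=\epsilon c_k$, for some $\epsilon>0$ and all large $k$.

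Fix $z$ with $\mathbf P(|X_n-b_n|\le zc_n)\ge0.9$. Given $d$, choose $\delta$ so that, with probability at least $1/2$, all $m^d$ subtrees at depth $d$ have size at least $\delta n$. If the claim failed, conditioning on their sizes would give $0.9\le1/2+O(m^{-d/2})$. This is false for large $d$.

Iterating the claim gives $\chi>0$ such that $c_n\gtrsim n^\chi$, and such that
$$\text{for }1\le k\le n\text{ there is }N\in[k,n]\text{ with }c_N\lesssim(k/n)^\chi c_n.\tag{5.3}$$

**Step 3: all sizes.**

Let $M_l$ be a median of the toll on $I_l$. At most a fraction $2P_l(y)$ of that block has $|t_j-M_l|>y$. By tightness and Theorem 3.2(b), there is $z$ such that $P_l(zc_N)\le1/100$ whenever $C_01.1^{l+4}\le N$.

Overlap of the blocks gives $|M_{l+1}-M_l|\le2zc_N$ whenever $C_01.1^{l+5}\le N$. Summing with (5.3), we get
$$|M_l|\lesssim(1.1^l/n)^\chi c_n\qquad(C_01.1^{l+4}\le n).$$
Taking $1.1^l/n$ small shows that the median in Step 1 is $o(c_n)$. Hence, for each fixed $\delta>0$, the sizes in $[\delta n,n)$ contribute $o(1)$ to (5.2).

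For the smaller sizes, take $\delta$ so small that their medians are below $\epsilon c_n/2$ in absolute value. Choose $N\in[2C_0\delta n,n]$ with $c_N\lesssim\delta^\chi c_n$. For small $\delta$, Theorem 3.2(b) bounds the contribution of these sizes by a constant times
$$\delta^{-1}\Pi_N(\epsilon c_n/2)\lesssim\delta^{-1}\mathbf P(|Z|\ge\epsilon\delta^{-\chi}/C)+o(1).$$
Let $\delta\downarrow0$. ∎

**Lemma 5.2.** *If (1.1) and (5.2) hold, then so does (iii).*

*Proof.* Step 2 above used only (1.1), so $c_n\to\infty$. Truncate the toll at $\epsilon_nc_n$, with $\epsilon_n\to0$ sufficiently slowly. In this proof, $\mu,\sigma,s,V,G$ and $K_n$ refer to the truncated toll.

At sizes $k\le n$, truncation affects only the root, with probability tending to one. Since $Z$ is nondegenerate, $s_n\gtrsim c_n$. All truncated tolls are therefore $o(s_n)$. By Theorem 3.1(b) and (3.2), for each fixed $x\ge1$,
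$$\sigma_k\asymp s_k\asymp s_n\qquad(n/x\le k\le xn).$$
The standardized truncated functionals at these sizes have bounded exponential moments. Convergence of types gives $c_k\asymp s_n\asymp c_n$ for $n/x\le k\le n$.

We may now apply (5.2) at size $xn$ and use $n\mathbf P(\xi\ge xn)\le1/x$. This gives
$$n\mathbf P(|t_\xi|>\epsilon c_n)\to0\qquad(\epsilon>0).\tag{5.4}$$
Choose $\epsilon_n$ anew so that (5.4) holds with $\epsilon=\epsilon_n$. For each fixed $x\ge1$, the standardized truncated functional at size $xn$ then converges to standardized $Z$.

We claim that $G_n=o(c_n)$. Otherwise, along a subsequence, $\kappa_\lambda h_n(\lambda)K_n(\lambda)/c_n\to\zeta_\lambda$ for all large roots, with some $\zeta_\lambda\ne0$. Because the tolls are $o(c_n)$, for fixed $x\ge1$ we have
$$\kappa_\lambda h_{xn}(\lambda)K_{xn}(\lambda)/c_n\to x^{\lambda-1}\zeta_\lambda,\qquad\limsup_n\,xnV_{xn}/c_n^2\le Cx,$$
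with $C$ independent of $x$.

Take $\lambda$ of maximal real part with $\zeta_\lambda\ne0$. Let $x\to\infty$ slowly with $n$, through values with $x^{i\Im\lambda}=e^{i\varphi}$. Apply Proposition 3.4 at size $xn$ and scale $x^{\Re\lambda-1}c_n$. It shows that $2\Re(e^{i\varphi}\zeta_\lambda W_\lambda)$ has the type of $Z$ for every $\varphi$, contradicting Theorem 4.1(b).

The claim gives $c_n^2\lesssim nV_n\le nU(c_n)$. Combining this with (5.4) and $c_{n+1}\asymp c_n$ yields $y^2\mathbf P(|t_\xi|>y)=o(U(y))$. So $U$ is slowly varying, and $c_n\le n^{1/2+o(1)}$.

Finally, the truncated $K_n(\lambda)$ tends to the original $K(\lambda)$ by dominated convergence. It is also $O(n^{1-\Re\lambda}c_n)=o(1)$. Hence $K(\lambda)=0$. ∎

### 5.3 Moderate and large toll functions

Until the proof of Theorem 1.1, assume (1.1), and assume that $t_n$ is asymptotic to a nondecreasing sequence tending to infinity.

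**Lemma 5.3.** *For large $n$, we have $\bar t_{2n}\lesssim s_n\asymp\sigma_n\asymp c_n$, and $\sigma_k\asymp\sigma_n$ for $n\le k\le2n$. After standardizing $Z$, the moment generating functions of $(X_n-\mu_n)/\sigma_n$ converge everywhere to that of $Z$.*

*Proof.* Choose $\epsilon$ so small that $Z$ has no atom of mass at least $1-m\epsilon$. Put $k=\lfloor(1-\epsilon)n\rfloor$, and write $X_n=t_n+X_n'+R_n$, where $X_n'$ collects the tolls of sizes below $k$.

By Theorem 3.1(c), $\operatorname{Var}X_n'\lesssim s_k^2$. For large $n$ we have $R_n\ge0$, with equality with probability at least $1-m\epsilon-o(1)$. The choice of $\epsilon$ forces $c_n=O(s_k)$.

Thus $R_n/s_k$ is tight after centering. Because of its atom at zero, it is tight without centering. With probability bounded away from zero, the root has a child of size at least $(1-\epsilon/2)n$. Therefore $\bar t_{(1+\epsilon/2)k}\lesssim s_k$.

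Iterating this with Theorem 3.1(b) gives $s_j+\bar t_j\lesssim s_k$ for $k\le j\le2k$. The rest follows from (3.2), Theorem 3.1(c) and convergence of types. ∎

Let $\Phi(\theta)=\ln\mathbf Ee^{\theta Z}$. A *profile* is a limit point in $L^1(0,1)$ of the functions $x\mapsto t_{xn}/\sigma_n$. By Helly's theorem these functions form a precompact sequence, and the set of profiles is closed. We take each profile $\tau$ to be nondecreasing and left-continuous on $(0,1]$. Theorem 3.1(b), Lemma 5.3 and Fatou's lemma give
$$0\le\tau(x)\lesssim\sqrt x,\qquad\int_0^1\tau(x)^2x^{-2}\,dx<\infty.\tag{5.5}$$

The next proposition ties every profile to the single function $\Phi$. For Quicksort, the integral in it appears in the heuristic analysis of Knessl and Szpankowski [17]. Janson [15(b)] used long paths to bound the right tail in that case.

**Proposition 5.4.** *For a profile $\tau$, put*
$$I(\theta)=(m!)^{1/(m-1)}\int_{1/2}^1e^{\theta\tau(y)/(m-1)}\,\frac{dy}y.$$
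*For every $\epsilon\in(0,1)$ and $\theta\ge1$,*
$$e^{-\epsilon}I(\theta)-C_\epsilon\theta^2\le\Phi(\theta)\le e^\epsilon I(\theta)+C_\epsilon e^{\theta(\tau(2/3)/(m-1)+\epsilon)}.$$

*Proof.* Fix $\theta$, and take $n$ large in a subsequence defining $\tau$. For $j\le n$ put $y_j=(j+1)/n$ and
$$g_j=\mathbf E\exp\{\theta(X_j-\kappa_2K_n(2)(j+1))/\sigma_n\}.$$
At full sizes, $g_k=e^{\theta t_k/\sigma_n}\mathbf E\prod_ig_{J_i}$. Also $\ln g_n=\Phi(\theta)+O(\theta)$.

By Theorem 3.1 and Lemma 5.3, $|\tilde\mu_j|+s_j+\bar t_j\lesssim\sqrt{y_j}\,\sigma_n$. Jensen's inequality gives
$$\ln g_j\ge-C\theta\sqrt{y_j}\ge-\epsilon-C_\epsilon\theta^2y_j.\tag{5.6}$$
For a small $\delta=\delta(\epsilon)$ and $j\le\delta n$, Theorem 3.1(c) gives
$$\ln g_j\le\epsilon+C_\epsilon e^{\epsilon\theta}y_j.$$

For $\delta n<j\le n/2$, iterate the recurrence until all sizes are at most $\delta n$. There are at most $mN_\delta$ remaining subtrees, and their $y$-values sum to $y_j$. Each toll encountered is at most $(\tau(2/3)+o(1))\sigma_n$. By (2.7),
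$$\ln g_j\le\epsilon+Dy_j\quad(j\le n/2),\qquad D=C_\epsilon e^{\theta(\tau(2/3)/(m-1)+\epsilon)}.\tag{5.7}$$

Now consider the path of sizes $n=k_0>k_1>\cdots$ exceeding $n/2$. By (2.5), the expectation of $\exp(\theta\sum_{i=1}^rt_{k_i}/\sigma_n)$, on the event that $k_r$ exists, converges to
$$A_r=\int_{1=z_0>z_1>\dots>z_r>1/2}\ \prod_{i=1}^r\frac{m!\,(z_{i-1}-z_i)^{m-2}}{(m-2)!\,z_{i-1}^{m-1}}\,e^{\theta\tau(z_i)}\,dz_i.$$

Let $q(z)=(m!)^{1/(m-1)}e^{\theta\tau(z)/(m-1)}/z$. Regard $(z_{i-1}-z_i)^{m-2}/(m-2)!$ as the volume of $m-2$ ordered points between $z_i$ and $z_{i-1}$. The integral is then over $(m-1)r$ ordered points.

Since $\ln q$ has total variation $O(\theta)$, the integrand differs from the product of $q$ at all these points by a factor $e^{O(\theta)}$, uniformly in $r$. Thus
$$A_r=e^{O(\theta)}\frac{I(\theta)^{(m-1)r}}{((m-1)r)!}.$$

For the upper bound, follow the path to its end and apply (5.7) to the subtrees hanging from it. For the lower bound, stop at $k_r$ and apply (5.6). Using (2.6) to pass to the limit in the sum, we obtain
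$$e^{-C_\epsilon\theta^2}\max_re^{-(m-1)r\epsilon}A_r\le e^{\Phi(\theta)}\le e^{O(D)}\sum_re^{(m-1)r\epsilon}A_r.$$
The exponential series gives the stated upper bound. For the lower bound, take $(m-1)r$ within $m$ of $e^{-\epsilon}I(\theta)$, and use Stirling's formula and $|\ln I(\theta)|=O(\theta)$. ∎

**Proposition 5.5.** *Either $\bar t_n=o(\sigma_n)$, or the toll is regularly varying of an index $\beta>1/2$ and $t_n/\sigma_n$ tends to a positive constant.*

*Proof.* By Proposition 5.4, every profile has the same value
$$\tau(1)=p:=(m-1)\lim_{\theta\to\infty}\theta^{-1}\ln(1+\Phi(\theta)).$$
If $p=0$, all profiles vanish, and Lemma 5.3 gives $\bar t_n=o(\sigma_n)$.

Suppose that $p>0$, and let $\tau$ be a profile. Passing from $n$ to $\lfloor xn\rfloor$ shows that a positive multiple of $\tau(x\,\cdot)$ is a profile, for each $x\in(0,1)$. Its value at $1$ must be $p$. Hence $\tau(x)>0$, and this profile is
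$$\tau_x(y)=p\,\tau(xy)/\tau(x).$$

Letting $x\downarrow x_0$ shows that $p\tau(x_0\,\cdot)/\tau(x_0+)$ is also a profile. Its value at $1$ is again $p$, so $\tau$ is continuous.

Next, $\tau$ is strictly increasing. Otherwise let $[x_1,x_2]$ be a maximal interval of constancy; by (5.5), $x_1>0$. For $x_1<x<\min(x_2,3x_1/2)$ we have $\tau_x(2/3)<p$. Proposition 5.4 then gives
$$\Phi(\theta)\sim(m!)^{1/(m-1)}e^{p\theta/(m-1)}\ln(x/x_1).$$
This is impossible, since the left side does not depend on $x$.

The error terms in Proposition 5.4 are now negligible for every $\tau_x$. With $u=p\theta/(m-1)$,
$$\frac{ue^{-u}\Phi(\theta)}{(m!)^{1/(m-1)}}\sim u\int_{1/2}^1\exp\Bigl\{-u\Bigl(1-\frac{\tau(xy)}{\tau(x)}\Bigr)\Bigr\}\frac{dy}y.$$
Wherever $\tau'(x)$ exists in $[0,\infty]$, the right side tends to $\tau(x)/(x\tau'(x))$. So at all such points $x\tau'(x)/\tau(x)$ has one value $\beta$, determined by $\Phi$ alone.

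A monotone function has a finite derivative almost everywhere. Thus $\beta<\infty$, and $\tau$ nowhere has derivative $+\infty$. By de la Vallée Poussin's theorem, the singular part of a continuous increasing function is carried by the points with derivative $+\infty$ [21, §IV.9]. Hence $\tau$ is absolutely continuous, and $\tau(x)=px^\beta$. By (5.5), $\beta>1/2$.

The profile is therefore unique, so $t_{xn}/\sigma_n\to px^\beta$ for $0<x<1$. Asymptotic monotonicity now gives regular variation of the toll and $t_n\sim p\sigma_n$. ∎

*Proof of Theorem 1.1.* For bounded tolls the assertion follows from Theorems 1.2 and 1.3. Suppose the toll is unbounded.

First, $U$ is slowly varying if and only if $t_n^2=o(nV_n)$. For sufficiency, let $n$ be the first index with $|t_n|>y$. Then $U(y)\ge V_n$ and $y^2\mathbf P(|t_\xi|>y)\le t_n^2/(n+1)$. For necessity, take $y=t_n/2$. For large $n$ we have $U(y)\le V_n$ and $\mathbf P(|t_\xi|>y)\ge1/(n+1)$. By Theorem 1.2, condition (a) is thus equivalent to a normal limit.

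Next suppose that the toll is regularly varying of index $\beta>1/2$. Suppose also that, along a subsequence and for every large root,
$$h_n(\lambda)K_n(\lambda)/t_n\to(1+\beta-\lambda)^{-1}+\zeta_\lambda.$$
Riemann sums give, for $j/n\to x\in(0,1]$,
$$h_j(\lambda)K_j(\lambda)/t_n\to\frac{x^\beta}{1+\beta-\lambda}+\zeta_\lambda x^{\lambda-1}.\tag{5.8}$$
For roots with real part below $3/2$, the inner sum in (2.2) has the same limit without the last term. The root $2$ contributes $-\kappa_2x\int_x^1y^{\beta-2}\,dy$ to the limit of $\tilde\mu_j/t_n$.

Using $\sum_\lambda\kappa_\lambda/(z-\lambda)=m!/\psi(z)$, we find that, up to a multiple of $x$,
$$\tilde\mu_j/t_n\to f_\beta(x)+\sum_{\lambda\ \rm large}\kappa_\lambda\zeta_\lambda x^{\lambda-1}.$$
Also $nV_{\delta n}/t_n^2\to\delta^{2\beta-1}/(2\beta-1)$. Proposition 3.4 gives
$$\frac{X_n-\mu_n}{t_n}\overset{\mathcal L}\longrightarrow Y_\beta+\sum_{\lambda\ \rm large}\kappa_\lambda\zeta_\lambda W_\lambda,\tag{5.9}$$
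with all moments. Taking every $\zeta_\lambda=0$ proves that (b) is sufficient.

Finally, assume (1.1) and apply Proposition 5.5. Its first alternative gives (5.2), and hence (a) by Lemma 5.2. In its second alternative, the toll is regularly varying and $G_n\lesssim\sigma_n\sim t_n/p$. Thus $K(\lambda)=0$ for large roots with $\Re\lambda>1+\beta$. Condition (1.2) follows except possibly for one conjugate pair with $\Re\lambda=1+\beta$.

For that pair, $h_nK_n/t_n$ is bounded. Let $\zeta_\lambda$ arise from any convergent subsequence. By (5.8), passing to sizes $xn$ produces every $e^{i\varphi}\zeta_\lambda$ as well. By (5.9), the variables
$$Y_\beta+2\Re(e^{i\varphi}\kappa_\lambda\zeta_\lambda W_\lambda)$$
all have the law of $Z/p$.

If $\zeta_\lambda\ne0$, then $W_\lambda$ has all moments. The coefficient of $e^{ik\varphi}$ in the $k$th moment of the displayed variable is $(\kappa_\lambda\zeta_\lambda)^k\mathbf EW_\lambda^k$. It vanishes for every $k\ge1$, contradicting Theorem 4.1(a). So $\zeta_\lambda=0$, and (b) holds. ∎

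### 5.4 Further questions

Theorem 1.2 covers every toll, but our classification of non-normal limits uses monotonicity. We expect irregular tolls to produce further laws, including stable ones, and have not classified these. It is also natural to ask whether, for monotone tolls of polynomial growth, the laws of [16, Chapter 7] are the only non-normal limits under the uniform model. The long-path argument of Proposition 5.4 does not apply there as it stands.

# Part IV. Appendix and Bibliography

## Appendix. The indicial polynomial on the critical line

**Lemma A.1.** *No root of $\psi$ has real part $3/2$.*

*Proof.* Suppose $\lambda$ is such a root, so that $m\ge27$ and $\lambda$ is nonreal. It is a common zero of $\psi(z)$ and $\psi(3-z)$, and hence so is each algebraic conjugate $\lambda'$.

The roots $\lambda'$ and $3-\overline{\lambda'}$ have the same imaginary part, and real parts in $[1,2]$. In that strip, $|\psi(z)+m!|$ strictly increases with $\Re z$. Therefore $\Re\lambda'=3/2$, and $\lambda'\in\{\lambda,\bar\lambda\}$.

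Thus $\lambda$ is a quadratic algebraic integer, and $q=|\lambda|^2-2$ is a positive integer. Taking squared absolute values in $\lambda(\lambda+1)\cdots(\lambda+m-2)=m!$ gives
$$\prod_{i=2}^m\bigl(i(i-1)+q\bigr)=(m!)^2.$$
So $q$ is even, and $2q-1$ has a prime factor $p\equiv3\pmod4$. Modulo $p$,
$$4\bigl(i(i-1)+q\bigr)\equiv(2i-1)^2+1\not\equiv0.$$
Hence $m<p<2q$, and in particular $q\ge14$. But
$$m=\prod_{i=2}^m\Bigl(1+\frac q{i(i-1)}\Bigr)\ge\Bigl(1+\frac q2\Bigr)\Bigl(1+\frac q6\Bigr)\Bigl(1+\frac q{12}\Bigr)>3q,$$
a contradiction. ∎

For the role of these roots in the corresponding urn models, see [12].

## Bibliography

1. B. Chauvin, Q. Liu and N. Pouyanne. Limit distributions for multitype branching processes of $m$-ary search trees. *Ann. Inst. H. Poincaré Probab. Statist.* 50, 2014.
2. B. Chauvin and N. Pouyanne. $m$-ary search trees when $m\ge27$: a strong asymptotics for the space requirements. *Random Structures Algorithms* 24, 2004.
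3. H.-H. Chern and H.-K. Hwang. Phase changes in random $m$-ary search trees and generalized quicksort. *Random Structures Algorithms* 19, 2001.
4. N. G. de Bruijn and P. Erdős. Some linear and some quadratic recursion formulas II. *Indag. Math.* 14, 1952.
5. L. Devroye. Limit laws for sums of functions of subtrees of random binary search trees. *SIAM J. Comput.* 32, 2002/03.
6. W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
7. J. A. Fill and N. Kapur. Transfer theorems and asymptotic distributional results for $m$-ary search trees. *Random Structures Algorithms* 26, 2005.
8. J. A. Fill and N. Kapur. The space requirement of $m$-ary search trees: distributional asymptotics for $m\ge27$. *Proc. 7th Iranian Statistical Conference*, 2004.
9. P. Hall and C. C. Heyde. *Martingale Limit Theory and Its Application*. Academic Press, 1980.
10. C. Holmgren, J. Ischebeck and S. Janson. Fringe subtrees of split trees and fractional split trees. arXiv:2603.21780.
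11. C. Holmgren and S. Janson. Limit laws for functions of fringe trees for binary search trees and random recursive trees. *Electron. J. Probab.* 20, 2015.
12. C. Holmgren, S. Janson and M. Šileikis. Multivariate normal limit laws for the numbers of fringe subtrees in $m$-ary search trees and preferential attachment trees. *Electron. J. Combin.* 24, 2017.
13. H.-K. Hwang and R. Neininger. Phase change of limit laws in the quicksort recurrence under varying toll functions. *SIAM J. Comput.* 31, 2002.
14. A. Iksanov, K. Kolesko and M. Meiners. Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes. *Ann. Probab.* 52, 2024.
15. S. Janson. (a) Maximal clades in random binary search trees. arXiv:1408.6337. (b) On the tails of the limiting Quicksort distribution. *Electron. Commun. Probab.* 20, 2015.
16. N. Kapur. *Additive functionals on random search trees*. Ph.D. thesis, Johns Hopkins University, 2003. arXiv:math/0304411.
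17. C. Knessl and W. Szpankowski. Quicksort algorithm again revisited. *Discrete Math. Theor. Comput. Sci.* 3, 1999.
18. K. Kolesko, A. Kołodziejska and M. Meiners. Asymptotic fluctuations in supercritical multi-type Crump–Mode–Jagers processes. arXiv:2607.22414.
19. V. V. Petrov. *Sums of Independent Random Variables*, Chapter III. Springer, 1975.
20. M. Régnier, A limiting distribution for quicksort, *RAIRO Inform. Théor. Appl.* 23, 1989; U. Rösler, A limit theorem for "Quicksort", *ibid.* 25, 1991.
21. S. Saks. *Theory of the Integral*, 2nd ed. Warsaw, 1937.
22. K. Sato. *Lévy Processes and Infinitely Divisible Distributions*. Cambridge University Press, 1999.
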